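\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\fr}{\mathfrak}
\newcommand{\bb}{\mathbb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{The Einstein condition on isospectral homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a closed manifold that is isospectral on functions to an Einstein manifold must be Einstein. We prove that the dimension datum of a closed connected subgroup $H$ of a compact semisimple Lie group $G$ determines whether the standard metric on $G/H$ is Einstein, and we extend this to a class of homogeneous fibrations. We also show that two forms of the torus method cannot change the local geometry of a closed Einstein manifold, in contrast with the case of manifolds with boundary. The question for arbitrary connected closed manifolds is not settled here.
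\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are called isospectral if their Laplace operators on functions have the same eigenvalues with the same multiplicities. By the heat trace expansion, they then have the same dimension, volume and total scalar curvature. It is natural to ask whether the Einstein condition $\Ric_g=\lambda g$ also passes from one to the other. To our knowledge this is open for connected closed manifolds.

Two neighbouring questions have been answered. In \cite{P} V.K. Patodi showed that the spectra on functions, $1$-forms and $2$-forms together determine whether a closed manifold is Einstein. In \cite{GS} C.S. Gordon and Z.I. Szab\'o showed that the spectrum on functions of a manifold with boundary does not.

A closed counterexample must consist of manifolds that are not locally isometric, so it cannot come from T. Sunada's theorem \cite{Sun}. There are two main sources of such pairs. The first is the torus method, which goes back to Gordon \cite{Go}, was put in a general form by D. Schueth \cite{Sc}, and underlies \cite{GS}. The second is due to C.J. Sutton \cite{Sut}, who observed that subgroups with the same dimension datum give isospectral quotients and applied this to the subgroups found by M. Larsen and R. Pink \cite{LP}. Later J. An, J.-K. Yu and J. Yu \cite{AYY} found the pair $\U(2n+1)$, $\Sp(n)\times\SO(2n+2)$ in $\SU(4n+2)$, whose quotients are not even homeomorphic. The root systems that can occur in such pairs were determined by J. Yu \cite{Yu}.

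Sutton's pairs are a natural place to look for a counterexample, because M. Wang and W. Ziller \cite{WZ} found many homogeneous spaces whose standard metric is Einstein. Our main result, Theorem \ref{main}, shows that no counterexample arises there: if $H_1,H_2\subset G$ have the same dimension datum and the standard metric on $G/H_1$ is Einstein, then so is the one on $G/H_2$. The proof counts weights. It uses the theorem of \cite{Yu}, but no classification of Einstein spaces. Theorem \ref{fibr} extends the result to metrics which need not be normal, and Theorem \ref{torus} gives a corresponding obstruction for the torus method. In the last section we show that the result has no analogue for linear relations among dimension data. These theorems exclude constructions. They do not answer the general question.

\section{Subgroups with the same dimension datum}

Let $G$ be a compact connected Lie group and $Q$ an $\Ad(G)$-invariant inner product on its Lie algebra $\fr g$. The {\it dimension datum} of a closed connected subgroup $H$ is the function $V\mapsto\dim V^H$ on irreducible complex representations of $G$. By the Peter--Weyl theorem it determines the $G$-module $L^2(G/H)$. Hence it determines the spectrum of the normal metric defined by $Q$ (\cite{Sut}).

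Let $T$ be a maximal torus of $H$ and let $\Phi$ be the root system of $H$. We write $\langle\cdot,\cdot\rangle$ for the inner product induced by $Q$ on the weights of $T$. After choosing positive roots, with half sum $\rho_\Phi$, we set
$$
F_\Phi=\prod_{\alpha>0}(1-e^{\alpha})=\sum_{w\in W_\Phi}\sgn(w)\,e^{\rho_\Phi-w\rho_\Phi}.
$$
The $W_\Phi$-average of $F_\Phi$ is the density in Weyl's integration formula. So every continuous class function $\varphi$ on $G$ satisfies
\begin{equation}\label{weyl}
\int_H\varphi=\int_T\varphi\,F_\Phi .
\end{equation}
The next lemma goes back to \cite{LP}. We include the proof.

\begin{lemma}\label{LP}
Let $H_1,H_2$ be closed connected subgroups of $G$ with the same dimension datum. After conjugating $H_2$, they have a common maximal torus $T$, and their root systems satisfy
\begin{equation}\label{avg}
\sum_{\gamma\in\Gamma}\gamma F_{\Phi_1}=\sum_{\gamma\in\Gamma}\gamma F_{\Phi_2},\qquad \rho_{\Phi_1}=\rho_{\Phi_2},
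\end{equation}
where $\Gamma$ is the finite group $N_G(T)/Z_G(T)$.
\end{lemma}

\begin{proof}
Since $\dim V^H$ is the integral over $H$ of the character of $V$, the Haar measures of $H_1$ and $H_2$ have the same image on the space of conjugacy classes of $G$. The support of this image is the image of a maximal torus $T_i$ of $H_i$. Thus a topological generator of $T_1$ is conjugate to an element of $T_2$, and conversely. So we may assume $T_1=T_2=T$.

Let $D_i$ be the $\Gamma$-average of $F_{\Phi_i}$. By (\ref{weyl}) we have $\int_T\varphi\,(D_1-D_2)=0$ for all class functions $\varphi$. Let $t$ be a topological generator of $T$. An element of $G$ that conjugates $t$ into $T$ normalizes $T$, so the class of $t$ meets $T$ exactly in $\Gamma t$. Taking $\varphi\ge0$ with support shrinking to this class, we get $D_1(t)=D_2(t)$. Generators are dense, and the first equation follows.

The unique longest exponent in $F_\Phi$ is $2\rho_\Phi$. Hence the longest exponents in $D_i$ form the orbit $\Gamma(2\rho_{\Phi_i})$. Conjugating $H_2$ and its positive roots by an element of $N_G(T)$, we obtain the second equation.
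\end{proof}

In this situation we put
$$
\Psi=\Gamma\Phi_1\cup\Gamma\Phi_2 .
$$
The reflection in any $\alpha\in\Psi$ belongs to $\Gamma$, and the coroot of $\alpha$ is a cocharacter of $T$. Therefore $\Psi$ is a root system, possibly not reduced. Note that {\it every element of $\Psi$ is a weight of $T$ on $\fr g^{\bb C}$}.

By a subsystem of a root system we mean a reduced subset that is stable under its own reflections. Let $e_1,\dots,e_N$ be orthogonal vectors of equal length. A subsystem of $C_N=\{\pm e_i\pm e_j,\pm2e_i\}$ or of $BC_N=C_N\cup\{\pm e_i\}$ is, after sign changes, a union of standard blocks of types $A,B,C,D$ on disjoint sets of coordinates. Here $A_m$ uses $m+1$ coordinates. We denote the numbers of blocks $A_m,B_m,C_m$ $(m\ge1)$ and $D_m$ $(m\ge2)$ by $a_m,b_m,c_m,d_m$.

\begin{theorem}\label{yu}{\rm (\cite{Yu})}
Let $\Psi_0$ be an irreducible root system. Let $\Phi,\Phi'$ be subsystems such that $F_\Phi$ and $F_{\Phi'}$ have the same average over $\Aut(\Psi_0)$. Then one of the following holds.
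\begin{itemize}
\item[(a)] $\Phi$ and $\Phi'$ are conjugate under $\Aut(\Psi_0)$.
\item[(b)] $\Psi_0$ is $C_N$ or $BC_N$, and for all $n\ge1$ we have $b_n(\Phi)=b_n(\Phi')$, $a_{2n-1}(\Phi)=a_{2n-1}(\Phi')$ and
$$
a_{2n}(\Phi)-a_{2n}(\Phi')=c_n(\Phi')-c_n(\Phi)=d_{n+1}(\Phi')-d_{n+1}(\Phi).
$$
\item[(c)] $\Psi_0=F_4$, and up to conjugacy $\{\Phi,\Phi'\}$ is $\{A_2^S,\ A_1^L+2A_1^S\}$ or $\{A_1^L+A_2^S,\ 2A_1^L+2A_1^S\}$, where $L$ and $S$ indicate long and short roots.
\end{itemize}
\end{theorem}

We call a subset $\Theta\subset\Phi_1$ {\it exchangeable} if, for some $n\ge1$, there are orthogonal vectors $e_1,\dots,e_{2n+1}$ of equal length such that
\begin{itemize}
\item[(i)] $2e_i\in\Psi$, and $e_i$ is orthogonal to $\Phi_1\setminus\Theta$, for all $i$;
\item[(ii)] $\Theta$ is either the block $A_{2n}$ on these coordinates, or the union of the block $D_{n+1}$ on $e_1,\dots,e_{n+1}$ and the block $C_n$ on the remaining ones.
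\end{itemize}

\begin{lemma}\label{split}
There is an orthogonal decomposition $\Phi_1=\Phi_0\cup\Theta_1\cup\dots\cup\Theta_r$, with $r\ge0$, in which each $\Theta_j$ is exchangeable and $\Phi_0$ is isometric to a union of irreducible components of $\Phi_2$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the group of isometries of the span of $\Psi$ that preserve $\Psi$. The group $\Gamma$ acts through $\mathcal A$, so by (\ref{avg}) the $\mathcal A$-averages of $F_{\Phi_1}$ and $F_{\Phi_2}$ agree.

Sort the irreducible components $\Psi_j$ of $\Psi$ into isometry classes, and identify the members of a class with one model $\Psi_0$. Then $\mathcal A$ is the product, over the classes, of the wreath products of $\Aut(\Psi_0)$ with a symmetric group. Also $F_{\Phi_i}$ is the tensor product of the $F_{\Phi_i\cap\Psi_j}$. Let $v_{ij}$ be the $\Aut(\Psi_0)$-average of $F_{\Phi_i\cap\Psi_j}$. We regard it as a vector in the direct sum $E$ of the rational group algebras of the root lattices of the models. The equality of the $\mathcal A$-averages gives
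$$
\prod_j v_{1j}=\prod_j v_{2j}
$$
in the symmetric algebra of the vector space $E$. By unique factorization, the linear factors agree up to order and scalars. The scalars are $1$, because $e^0$ has coefficient $1$ in every $v_{ij}$. So Theorem \ref{yu} applies to each $\Phi=\Phi_1\cap\Psi_j$ and the matching part $\Phi'$ of $\Phi_2$.

In case (a) we remove nothing from $\Phi$. In case (b) let $k_n=a_{2n}(\Phi)-a_{2n}(\Phi')$. We remove $k_n$ blocks $A_{2n}$ if $k_n>0$, and $|k_n|$ pairs $D_{n+1}\cup C_n$ if $k_n<0$. In case (c), recall that the roots of $F_4$ orthogonal to a long root form a system $C_3$, in which $A_2=A_2^S$ and $D_2\cup C_1=2A_1^S+A_1^L$. We remove this part of $\Phi$, and for the second pair the long root orthogonal to $C_3$ remains. In all cases the removed sets are exchangeable, and the rest of $\Phi$ is isometric to a union of components of $\Phi'$.
\end{proof}

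\section{The Ricci tensor and the Casimir operator}

Let $\{Z_a\}$ be a $Q$-orthonormal basis of $\fr h$. The Casimir operator $C_H=-\sum_aZ_a^2$ acts on every $H$-module. For a weight $\mu$ of $T$ we put
$$
f(\mu)=|\mu|^2+2\langle\mu,\rho_\Phi\rangle .
$$
On an irreducible module with highest weight $\nu$, the operator $C_H$ is the scalar $f(\nu)$, and all weights $\mu$ satisfy $|\mu+\rho_\Phi|\le|\nu+\rho_\Phi|$. This gives the following.

\begin{lemma}\label{max}
The largest eigenvalue of $C_H$ on a finite dimensional $H$-module is the maximum of $f$ over its weights.
\end{lemma}

Now let $K$ and $L$ be commuting closed connected subgroups of $G$ with $K\cap L=\{e\}$, and let $H\subset K$. Consider the $Q$-orthogonal decompositions
$$
\fr g=\fr l\oplus\fr k\oplus\fr p,\qquad \fr k=\fr h\oplus\fr m .
$$
Fix $x>0$ and a positive symmetric operator $S$ on $\fr p$ that commutes with $\Ad(K\times L)$. The module $\fr p$ may contain equivalent summands. The inner product $xQ|_{\fr k}+Q(S\cdot,\cdot)|_{\fr p}$ defines a metric on $P=G/L$ which is invariant under $G$ and under the right action of $K$. It induces on $P/H=G/(H\times L)$ the metric
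\begin{equation}\label{metric}
xQ|_{\fr m}+Q(S\cdot,\cdot)|_{\fr p}.
\end{equation}

\begin{lemma}\label{ric}
Let $r_P$ be the Ricci tensor of $P$. For $U\in\fr m$ and $X\in\fr p$, the Ricci tensor $r$ of the metric {\rm(\ref{metric})} is given by
\begin{equation}\label{riceq}
\left.
\begin{array}{lll}
r(U,U)&=&r_P(U,U)+\frac12\,Q(C_HU,U),\\[4pt]
r(U,X)&=&r_P(U,X),\\[4pt]
r(X,X)&=&r_P(X,X)+\frac x2\,Q(S^{-1}C_HX,X).
\end{array}\right\}
\end{equation}
\end{lemma}

\begin{proof}
The fibres of $P\to P/H$ are totally geodesic, since $\fr h$ acts by Killing fields of constant length. Let $\{E_i\}$ be an orthonormal basis for (\ref{metric}) adapted to $\fr m\oplus\fr p$. By O'Neill's formula (\cite[9.36]{Be}),
$$
r(Y,Y')=r_P(Y,Y')+\frac x2\sum_iQ([Y,E_i]_{\fr h},[Y',E_i]_{\fr h}).
$$
The sum equals $\sum_{a,i}Q([Z_a,Y],E_i)\,Q([Z_a,Y'],E_i)$. The operators $\ad Z_a$ preserve $\fr m$ and $\fr p$ and commute with $S$, and (\ref{riceq}) follows.
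\end{proof}

If $G$ is semisimple and $Q$ is the negative of the Killing form, the normal metric on $G/H$ is called {\it standard}. Taking $K=G$ and $x=1$, we recover the formula of \cite{WZ}:
\begin{equation}\label{std}
r=\tfrac14\,Q+\tfrac12\,Q(C_H\cdot,\cdot)\quad\text{on }\fr m .
\end{equation}
Thus the standard metric is Einstein exactly when $C_H$ is a scalar on $\fr m$.

\section{The standard homogeneous spaces $G/H$}

\begin{theorem}\label{main}
Let $G$ be a compact connected semisimple Lie group, and let $H_1,H_2$ be proper closed connected subgroups with the same dimension datum. If the standard metric on $G/H_1$ is Einstein, then the standard metric on $G/H_2$ is Einstein with the same constant.
\end{theorem}

\begin{proof}
By Lemma \ref{LP} we may assume that $H_1$ and $H_2$ have the same maximal torus $T$ and the same half sum $\rho$ of positive roots. So they have the same function $f$. By (\ref{std}), $C_{H_1}$ is a scalar $c\ge0$ on $\fr m_1$. For a Euclidean root system $\Phi$ let
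$$
N(\Phi)=\#\{\alpha\in\Phi:\ |\alpha|^2+2\langle\alpha,\rho_\Phi\rangle>c\}.
$$
This number does not depend on the choice of positive roots. It is invariant under isometries and additive over orthogonal unions.

\smallskip
\underline{Step 1.} {\it If $\Theta\subset\Phi_1$ is exchangeable, then $N(\Theta)=0$.}

Let $s=|e_i|^2$. We number the coordinates, and choose their signs in the block $D_{n+1}$, so that the positive roots are the usual ones. The half sum of positive roots is $(n,n-1,\dots,-n)$ for $A_{2n}$ and $(n,n-1,\dots,0)$ for $D_{n+1}$. All other roots of $H_1$ are orthogonal to $e_1$. In both cases we therefore have $\langle e_1,\rho\rangle=ns$ and
$$
f(2e_1)=(4n+4)s .
$$
Since $2e_1\in\Psi$, it is a weight of $\fr g^{\bb C}$. It is not a root of $H_1$, so it is a weight of $\fr m_1^{\bb C}$. Lemma \ref{max} gives $c\ge(4n+4)s$. The maxima of $f$ on the blocks $A_{2n}$, $D_{n+1}$ and $C_n$ are $(4n+2)s$, $4ns$ and $(4n+4)s$ respectively. None of them exceeds $c$, so $N(\Theta)=0$.

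\smallskip
\underline{Step 2.} {\it All eigenvalues of $C_{H_2}$ on $\fr m_2$ are at most $c$.}

By Step 1 and Lemma \ref{split},
\begin{equation}\label{ineq}
N(\Phi_1)=N(\Phi_0)\le N(\Phi_2).
\end{equation}
Let $N_i$ be the number of weights $\mu$ of $\fr m_i^{\bb C}$ with $f(\mu)>c$, counted with multiplicity. We count the weights of $\fr g^{\bb C}$ with $f>c$ in the two decompositions $\fr g=\fr h_i\oplus\fr m_i$. As $f(0)=0\le c$, we obtain
$$
N(\Phi_1)+N_1=N(\Phi_2)+N_2 .
$$
By Lemma \ref{max} we have $N_1=0$. Then (\ref{ineq}) gives $N_2=0$, and Lemma \ref{max} proves the claim.

\smallskip
\underline{Step 3.} {\it We have $C_{H_2}=c$ on $\fr m_2$.}

The spaces $G/H_1$ and $G/H_2$ are isospectral, so they have the same dimension $d$ and the same constant scalar curvature. Taking traces in (\ref{std}), we get $\tr C_{H_2}|_{\fr m_2}=cd$. By Step 2 every eigenvalue equals $c$, and the theorem follows from (\ref{std}).
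\end{proof}

\section{The homogeneous spaces $G/(H\times L)$}

We return to the metrics (\ref{metric}). If $H_1,H_2$ have the same dimension datum in $K$, then $P/H_1$ and $P/H_2$ are isospectral (\cite{Sut}). Indeed, their eigenspaces are the subspaces fixed by $H_1$ and $H_2$ in the eigenspaces of $P$, and the latter are $K$-modules. For example, $P$ may be the Stiefel manifold $\SU(k+l)/\SU(l)$, with $K=\SU(k)$.

\begin{theorem}\label{fibr}
Let $K$ be simple, and let $H_1,H_2$ be proper closed connected subgroups of $K$ with the same dimension datum. If the metric {\rm(\ref{metric})} on $G/(H_1\times L)$ is Einstein, then the metric on $G/(H_2\times L)$ with the same $x$ and $S$ is Einstein with the same constant.
\end{theorem}

\begin{proof}
The tensor $r_P$ is $\Ad(K)$-invariant and does not depend on $H_i$. We examine the three equations in (\ref{riceq}).

On $\fr k$ the forms $r_P$ and $Q$ are multiples of the Killing form of $\fr k$. By the first equation, $C_{H_1}$ is a scalar on $\fr m_1$. By Theorem \ref{main} applied to $K$, the operator $C_{H_2}$ is the same scalar on $\fr m_2$.

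The set $\{U\in\fr k: r_P(U,\fr p)=0\}$ is an ideal of $\fr k$. By the second equation it contains $\fr m_1\neq0$, so it is all of $\fr k$. Hence the mixed terms vanish for $H_2$ as well.

By the third equation, $C_{H_1}|_{\fr p}$ commutes with $\Ad(K)$. It also preserves every $K$-submodule. So it is a scalar $c_V$ on each irreducible $K$-submodule $V$ of $\fr p^{\bb C}$. By Lemmas \ref{LP} and \ref{max}, the largest eigenvalue of $C_{H_2}$ on $V$ is $c_V$. The trace form of $V$ is a multiple of $Q|_{\fr k}$, and $\dim H_1=\dim H_2$. Therefore $C_{H_1}$ and $C_{H_2}$ have the same trace on $V$, which forces $C_{H_2}|_V=c_V$. Thus $C_{H_1}=C_{H_2}$ on $\fr p$, and (\ref{riceq}) gives the result.
\end{proof}

\section{Metrics invariant under a torus}

Let a torus $T$, with Lie algebra $\fr t$, act effectively and isometrically on a connected closed manifold $(M,g)$. We write $Z^*$ for the Killing field of $Z\in\fr t$, and $\widehat M$ for the open dense set on which $T$ acts freely. A $\fr t$-valued $1$-form $\eta$ is {\it admissible} if it is $T$-invariant and vanishes on all $Z^*$. It defines the metric
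$$
g_\eta(X,Y)=g(X+\eta(X)^*,\,Y+\eta(Y)^*),
$$
which has the same volume form as $g$.

The general form of the torus method is as follows (\cite{Sc}). Let $T$ also act effectively and isometrically on $(M',g')$. Then $M$ and $M'$ are isospectral if the following condition holds.
\begin{itemize}
\item[$(*)$] For each subtorus $W$ of codimension one there is a $T$-equivariant volume preserving diffeomorphism $F_W:M\to M'$ which induces an isometry $\widehat M/W\to\widehat M'/W$.
\end{itemize}
In \cite{Sc} this is applied to pairs $g_\eta,g_{\eta'}$. Since $g_{\eta'}=(g_\eta)_{\eta'-\eta}$, part (a) below covers all such pairs.

\begin{theorem}\label{torus}
Assume that $(M,g)$ is Einstein.
\begin{itemize}
\item[(a)] If $\eta$ is admissible and $g_\eta$ is isospectral to $g$, then $g_\eta$ is locally isometric to $g$.
\item[(b)] If all fields $Z^*$ have constant length and $(M',g')$ satisfies $(*)$, then $g'$ is locally isometric to $g$.
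\end{itemize}
In both cases the metrics are isometric if $b_1(M)=0$.
\end{theorem}

\begin{proof}
(a) Let $\Omega$ be the curvature form of the connection defined by $g$ on $\widehat M\to\widehat M/T$. The metric $g_{s\eta}$ induces the same metrics as $g$ on the orbits and on the quotient, and its curvature form is $\Omega+s\,d\eta$. In O'Neill's formula for the scalar curvature (\cite[9.37]{Be}) only the term involving this form changes. Thus on $\widehat M$
$$
\scal(g_{s\eta})=\scal(g)-\frac s2\langle\Omega,d\eta\rangle-\frac{s^2}4|d\eta|^2 ,
$$
where $|d\eta|^2=\sum_{i,j}|d\eta(X_i,X_j)^*|^2$ for a horizontal orthonormal basis $\{X_i\}$. The left side is smooth on $M$ for every $s$, so the coefficients on the right extend smoothly to $M$.

An Einstein metric on a closed manifold is critical for the total scalar curvature among metrics of the same volume. Hence the term linear in $s$ has integral zero, and
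$$
\int_M\scal(g_\eta)=\int_M\scal(g)-\frac14\int_M|d\eta|^2 .
$$
Isospectrality now gives $d\eta=0$.

Since $\eta$ vanishes on the orbits, it has a primitive $\chi$ on an invariant tubular neighbourhood of each orbit, and on all of $M$ if $b_1(M)=0$. The $\fr t$-valued function $\chi$ is $T$-invariant. So $p\mapsto\exp(\chi(p))\cdot p$ is a diffeomorphism of its domain, and it pulls $g$ back to $g_\eta$.

(b) The Gram form $h(Z,Z')=g(Z^*,Z'^*)$ is constant and positive definite. Let $h'$ be the Gram form of $g'$. If $\mu\in\fr t^*$ has the Lie algebra of $W$ as its kernel, then the function $h^{-1}(\mu,\mu)$ is determined by the length of the orbits of the circle $T/W$ in $\widehat M/W$. By $(*)$ we have $h'^{-1}(\mu,\mu)=h^{-1}(\mu,\mu)$ for all rational $\mu$. Hence $h'=h$ on $\widehat M'$, and by continuity on $M'$.

We identify $M'$ with $M$ by one of the maps $F_W$. Then $g$ and $g'$ induce the same metrics on the orbits and on $\widehat M/T$. Their connection forms $\omega,\omega'$ are smooth on $M$, because the action is locally free. So $\eta=\omega'-\omega$ is admissible, $g'=g_\eta$, and (a) applies.
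\end{proof}

\section{Three quotients of $\SO(8)$}

Besides equalities there are linear relations among dimension data, which were studied in \cite{LP} and \cite{Yu}. We verify one such relation directly and show that it does not respect the Einstein condition.

\begin{theorem}\label{so8}
Give the spaces
$$
M_1=\SO(8)/(\U(3)\times\SO(2)),\qquad M_2=\SO(8)/(\SO(4)\times\SO(4)),
$$
$$
M_3=\SO(8)/(\SO(4)\times\U(2))
$$
their standard metrics. Then $M_1$ and $M_2$ are Einstein, $M_3$ is not, and $M_1\sqcup M_2$ is isospectral to $M_3\sqcup M_3$.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
space & positive roots of $H_i$ & dimension & Ricci eigenvalues\\
\hline
$M_1$ & $e_1-e_2,\ e_2-e_3,\ e_1-e_3$ & $18$ & $5/12$\\
$M_2$ & $e_1\pm e_2,\ e_3\pm e_4$ & $16$ & $1/2$\\
$M_3$ & $e_1\pm e_2,\ e_3-e_4$ & $18$ & $11/24,\ 1/3$\\
\hline
\end{tabular}
\end{center}

\begin{proof}
For the Killing form we have $|e_i|^2=1/12$. The half sums of positive roots are $(1,0,-1,0)$, $(1,0,1,0)$ and $(1,0,\frac12,-\frac12)$. Up to duality, the highest weights of the isotropy representations are $e_1+e_2$ and $e_1\pm e_4$ for $M_1$, $e_1+e_3$ for $M_2$, and $e_1+e_3$ and $e_3+e_4$ for $M_3$. On these weights $12f$ equals $4$ for $M_1$, equals $6$ for $M_2$, and takes the values $5$ and $2$ for $M_3$. The last column of the table follows from (\ref{std}).

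Let $V$ be a representation of $\SO(8)$. Let $m_0,m_2,m_6,m_8$ be the multiplicities of its weights $0$, $(1,1,0,0)$, $(2,1,1,0)$, $(2,2,0,0)$. Let $m_4$ be the sum of the multiplicities of $(2,0,0,0)$, $(1,1,1,1)$ and $(1,1,1,-1)$. We expand the products $F_\Phi$ in (\ref{weyl}) and use the invariance of the multiplicities under the Weyl group of $\SO(8)$. This gives
\begin{align*}
\dim V^{H_1}&=m_0-2m_2+2m_6-m_8,\\
\dim V^{H_2}&=m_0-4m_2+2m_4-4m_6+m_8,\\
\dim V^{H_3}&=m_0-3m_2+m_4-m_6 .
\end{align*}
Thus $\dim V^{H_1}+\dim V^{H_2}=2\dim V^{H_3}$ for every $V$, and the two unions are isospectral.
\end{proof}

The spaces $M_1$ and $M_2$ have different dimensions and different Einstein constants. So Theorem \ref{so8} marks a limit of Theorem \ref{main}, but it is not a counterexample to the question in the introduction.

\end{document}
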